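# Absorbing sets and Nöbeling manifolds of arbitrary weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chigogidze and Zarichnyi proved that separable $n$-dimensional absorbing $AE(n)$-spaces for a given class are unique. We remove both separability and global connectivity, and obtain controlled and relative homeomorphisms. The same proof applies to complete spaces. It proves the conjecture of Bell and Nagórko that Nöbeling manifolds of arbitrary weight are classified by their $n$-homotopy type.

## 1. Results

### Previous work

Chigogidze and Zarichnyi [CZ, Theorem 2.5] proved the uniqueness of separable $n$-dimensional absorbing $AE(n)$-spaces, and deduced a characterization of the pseudo-boundary $\sigma_n^{2n+1}$. Their proof rests on the characterization and unknotting theorems for the separable Nöbeling space, due to Ageev [Ag], Levin [Le] and Nagórko [Na]. Nagórko also classified separable Nöbeling manifolds, and their near-homeomorphisms were described in [CN].

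In uncountable weight, strongly universal spaces were constructed by Chigogidze and Valov [CV], and the corresponding manifolds by Bell and Nagórko [BN]. Their uniqueness is Conjecture 1.2 of [BN]. To my knowledge it has remained open for every $n\ge1$.

### Definitions

Fix $n\ge0$ and an infinite cardinal $\kappa$. Unless stated otherwise, approximation is with respect to arbitrary open covers of the target. A closed set $A\subset Y$ is a *Z-set* if every map $I^n\to Y$ can be approximated by maps missing $A$. A *Z-embedding* is an embedding onto a Z-set.

A nonempty metrizable space $Y$ is **admissible** if it is $LC^{n-1}$, has dimension $\le n$ and weight $\le\kappa$, and has the *$\kappa$-discrete $n$-cells property*. The last condition says that every map $I^n\times\kappa\to Y$ can be approximated by maps $g$ for which the indexed family $\{g(I^n\times\{\alpha\})\}_{\alpha<\kappa}$ is discrete.

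Let $\mathcal K$ be a topological class of metrizable spaces of dimension $\le n$, closed under closed subspaces and under unions of two closed members. A space $Y$ is *strongly $\mathcal K$-universal* if every map $C\to Y$, $C\in\mathcal K$, that is a Z-embedding on a closed set $D$ can be approximated, rel $D$, by Z-embeddings. It is **$\mathcal K$-absorbing** if it is admissible, strongly $\mathcal K$-universal, and a countable union of Z-sets belonging to $\mathcal K$.

The absorbing sets of [CZ] are $\mathcal K$-absorbing with $\kappa=\omega$, by [CZ, Proposition 2.4]. As in [BM], the countable unions in their definition are unions of closed sets.

A *weak $n$-equivalence* is a map inducing bijections on $\pi_k$ for $k<n$, at all base points. Two maps are *$n$-homotopic* if their compositions with every map from a metrizable space of dimension $<n$ are homotopic.

Put $S^{-1}=\emptyset$, and let $\mathcal V$ be an open cover of $Y$. A map $f:X\to Y$ is **$\mathcal V$-filling** if the following holds for $0\le k\le n$. Whenever $\alpha:S^{k-1}\to X$ and $\beta:\mathbb D^k\to Y$ extends $f\alpha$, the map $\alpha$ has an extension $\bar\alpha:\mathbb D^k\to X$ with
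$$f\bar\alpha(\mathbb D^k)\subset \operatorname{St}(\beta(\mathbb D^k),\mathcal V).$$

### New results

**Theorem A.** *Let $X,Y$ be admissible spaces that are both completely metrizable or both $\mathcal K$-absorbing. Let $f:X\to Y$ be a Z-embedding on a possibly empty Z-set $A\subset X$. In the absorbing case assume $A\in\mathcal K$.*

*(a) If $f$ is a weak $n$-equivalence, then it is $n$-homotopic to a homeomorphism that agrees with $f$ on $A$.*

*(b) For each open cover $\mathcal U$ of $Y$ there is an open cover $\mathcal V$, depending only on $Y$ and $\mathcal U$, with the following property. If $f$ is $\mathcal V$-filling, then it is $\mathcal U$-close to a homeomorphism that agrees with $f$ on $A$.*

The uniqueness theorem of [CZ] is the case of (a) where $\kappa=\omega$, $A=\emptyset$ and $X,Y\in AE(n)$.

**Corollary B.**

1. *The Bell–Nagórko conjecture holds: abstract $n$-dimensional Nöbeling manifolds of weight $\kappa$ are homeomorphic if and only if they are $n$-homotopy equivalent.*
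2. *There is exactly one completely metrizable admissible $AE(n)$-space $\nu^n_\kappa$. Up to homeomorphism, the completely metrizable admissible spaces are its nonempty open subsets.*
3. *In a completely metrizable admissible space, every homeomorphism between Z-sets that is sufficiently close to the inclusion extends to an ambient homeomorphism as close as desired to the identity.*

**Proposition C.** *Let $\mathcal K$ be the class of completely metrizable spaces of dimension $\le n$ and weight $\le\kappa$. Every completely metrizable admissible space contains a $\mathcal K$-absorbing subspace whose inclusion is a weak $n$-equivalence.*

So the absorbing case of Theorem A is non-vacuous in every weight. Existence for other classes in uncountable weight is not treated here.

### Method

The main step, Proposition 6.1, gives an approximate inverse of a filling map that is itself filling at an arbitrarily small scale. A back-and-forth argument, modelled on [BM, Theorem 3.1], then produces the homeomorphism. The separable characterization and unknotting theorems are not used.

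Improving the connectivity of maps is an idea of Bestvina and Walsh; see [BFM]. The telescope in §4 was suggested by Levin's proof of his resolution theorem [Le]. Section 3 adapts ideas of Toruńczyk [To] and Banakh [Ba].

## 2. Tame metrics and filling maps

Simplicial complexes have the weak topology unless called *metric complexes*. Metrics are compatible with the topology, and $f^*d$ denotes a pulled-back pseudometric.

We use two standard facts [Du; Hu, Chapter V]. For each open cover $\mathcal U$ of a metrizable $LC^{n-1}$ space $Y$ there is an open cover $\mathcal V$ such that:

* **(E1)** Let $N$ be a complex of dimension $\le n$ and $N_0$ a subcomplex containing all vertices. A map $N_0\to Y$ that sends $\sigma\cap N_0$ into a member of $\mathcal V$, for each simplex $\sigma$, extends to a map that sends each $\sigma$ into a member of $\mathcal U$.
* **(E2)** Let $P$ be metrizable with $\dim P\le n$, let $Q\subset P$ be closed, and let $f:P\to Y$. Every map $Q\to Y$ that is $\mathcal V$-close to $f|Q$ extends to a map $\mathcal U$-close to $f$.

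By (E2), close maps from a space of dimension $<n$ are joined by a small homotopy, stationary where they agree.

A metric is *$C$-tame* if every map $S^{k-1}\to Y$, $1\le k\le n$, with image of diameter $t\le1/C$ extends over $\mathbb D^k$ with image of diameter $\le Ct$. Every metric called **tame** below is $C$-tame with $C$ depending only on $n$.

The constants in $O(\cdot)$ and $\asymp$ also depend only on $n$. Estimates involving $O(\varepsilon)$ or $O(\delta)$ are asserted for $\varepsilon,\delta$ below a threshold depending only on $n$. For a tame metric, the usual proofs of (E1) and (E2) by induction over skeleta turn an error $\varepsilon$ into an error $O(\varepsilon)$.

**Lemma 2.1.** *Consider finitely many relations $R(\mathcal U,\mathcal V)$ between open covers of a metrizable space $Y$. Suppose that each persists when $\mathcal U$ is coarsened or $\mathcal V$ is refined, and that for every $\mathcal U$ it holds for some $\mathcal V$. Given a bounded continuous pseudometric $d_0$, there is a bounded metric $d\ge d_0$ such that all the relations $R(\mathcal B_t,\mathcal B_{t/16})$ hold for $0<t\le1$. Here $\mathcal B_t$ consists of the open sets of diameter $<t$.*

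*Proof.* We may assume that $d_0$ is a metric bounded by $M\ge1$. Starting with $\mathcal U_0=\{Y\}$, choose covers $\mathcal U_m$ of $d_0$-mesh $\le2^{-m}M$ such that $\mathcal U_{m+1}$ star-refines $\mathcal U_m$ and all $R(\mathcal U_m,\mathcal U_{m+1})$ hold.

Put $U_m=\bigcup\{U\times U:U\in\mathcal U_m\}$. The metrization lemma [Ke, 6.12] gives a pseudometric $d$ with
$$U_m\subset\{d<2^{-m}\}\subset U_{m-1}.$$
It is continuous, and $d_0\le4Md$. If $2^{-m}<t\le2^{-m+1}$, then $\mathcal U_m$ refines $\mathcal B_t$ and $\mathcal B_{t/16}$ refines $\mathcal U_{m+1}$. Replace $d$ by $4Md$. ∎

In particular, an $LC^{n-1}$ space has tame metrics dominating any such $d_0$. They are complete if $d_0$ is a complete metric.

Define *$\varepsilon$-filling* maps by using the open $\varepsilon$-neighbourhood of $\beta(\mathbb D^k)$ in place of its star. We use two observations freely.

* If the target is tame, a map $O(\varepsilon)$-close to an $\varepsilon$-filling map is $O(\varepsilon)$-filling. To see this, add a small boundary homotopy to $\beta$.
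* If $g$ is $\delta$-filling, $f$ is $\varepsilon$-filling, and $f$ does not increase distances smaller than $1$, then $fg$ is $(\varepsilon+\delta)$-filling.

**Lemma 2.2.** *Let $f:X\to Y$, where $X$ is metrizable and $LC^{n-1}$ and $(Y,d)$ is tame. Let $(P,Q)$ be as in (E2), and let $\alpha:Q\to X$ and $\beta:P\to Y$ satisfy $d(f\alpha,\beta|Q)<\varepsilon$.*

*(a) If $f$ is $\varepsilon$-filling, then $\alpha$ extends to $\bar\alpha:P\to X$ with $d(f\bar\alpha,\beta)=O(\varepsilon)$.*

*(b) If $f$ is a weak $n$-equivalence, then $\alpha$ extends over $P$.*

*Proof.* Take a sufficiently fine locally finite open cover of $P$ of multiplicity $\le n+1$. Let $N$ be its nerve, $N_0$ the nerve of its trace on $Q$, and $\nu:(P,Q)\to(N,N_0)$ a canonical map.

By (E1) there is $\alpha':N_0\to X$, small on simplices, with $\alpha'\nu|Q$ as close to $\alpha$ as we wish. Use values of $\beta$ at the remaining vertices. Then (E1) extends $f\alpha'$ to $\beta':N\to Y$, with simplex images of diameter $O(\varepsilon)$ and $d(\beta'\nu,\beta)=O(\varepsilon)$.

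In (a), extend $\alpha'$ over $N$ by induction over skeleta, keeping $d(f\alpha',\beta')=O(\varepsilon)$. For vertices, use the filling property with $k=0$. For a higher simplex, use tameness in $Y$ and then the filling property.

In (b), $f$ is $(n-1)$-connected, so $\beta'$ lifts over $N_0\cup N^{(n-1)}$ up to homotopy rel $N_0$. The lift extends over the $n$-simplices because $f$ is injective on $\pi_{n-1}$.

In both cases, correct $\alpha'\nu$ on $Q$ by (E2). ∎

By (a), a map $f$ as above that is $\varepsilon$-filling for small $\varepsilon$ is a weak $n$-equivalence.

## 3. General position

Discreteness of an indexed family of images persists under sufficiently close approximation.

**Lemma 3.1.** *Let $Y$ be admissible, $A$ a Z-set and $\mathcal U$ an open cover. There are maps $\chi_\alpha:Y\to Y$, $\alpha<\kappa$, that are $\mathcal U$-close to the identity and such that $A$ and the sets $\chi_\alpha(Y)$ form a discrete family.*

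*Proof.* We prove the following for $k=-1,0,\dots,n$.

> $(H_k)$ Consider at most $\kappa$ spaces $P_j$, each an $n$-cell or a complex of dimension $\le k$ with at most $\kappa$ simplices. Every map $\bigsqcup P_j\to Y$ can be approximated by a map $g$ such that $A$ and the sets $g(P_j)$ form a discrete family.

For $k=-1$, make the cells discrete and then push each slightly off $A$.

Assume $(H_{k-1})$. In each $k$-simplex of the complexes, choose a boundary collar so thin that the given map is nearly constant along collar lines. Remove from the simplex the open middle third of this collar. What remains is a core ball and a thinner boundary collar. Let $R_1$ be the union of the removed annuli. (If $k=0$, each simplex is a core and $R_1=\emptyset$.)

Apply $(H_{k-1})$ to the $(k-1)$-skeleta, the given $n$-cells, and the cores, which are retracts of $n$-cells. Define the new map on the thinner collars by projection to the skeleta, and extend over the annuli by (E2). Now $A$ and the images of the sets $P_j\setminus R_1$ form a discrete family.

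Repeat this twice with thinner collars, so that $R_1,R_2,R_3$ are disjoint. Keep the errors small enough to preserve the earlier discreteness. Each point of $Y$ then has a neighbourhood meeting at most one member of each of the three families. Any two points of the domain avoid a common $R_i$. Hence $(H_k)$ holds.

By (E1), the identity of $Y$ can be approximated by a map factoring through a nerve of dimension $\le n$. Apply $(H_n)$ to $\kappa$ copies of this nerve. ∎

Call a tame metric on $Y$ **adapted** if for each $t>0$ there are $\kappa$ self-maps $t$-close to the identity whose images have mutual distances bounded away from zero. By Lemmas 2.1 and 3.1, an admissible space has bounded adapted metrics dominating any bounded continuous pseudometric.

**Lemma 3.2.** *Let $d$ be adapted on $Y$, and let $W$ lie between $Y$ and its metric completion.*

*(a) The metric $d$ is tame on $W$. Every map $\mathbb D^k\to W$, $k\le n$, can be approximated by maps into $Y$, rel the boundary if the boundary is mapped into $Y$.*

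*(b) Every open subset of $W$ has the $\kappa$-discrete $n$-cells property.*

*Proof.* (a) Let $\gamma:S^{k-1}\to W$ have diameter $t>0$. Triangulate the open disc with mesh tending to zero at the boundary. Send each vertex $v$ to a point of $Y$ within $t\,|v-v^*|$ of $\gamma(v^*)$, where $v^*$ is a nearest boundary point. Extend over skeleta using tameness of $Y$. The result is a continuous extension of $\gamma$ of diameter $O(t)$. The approximation statement follows from (E1) in $Y$, applied to a fine triangulation of the closed disc.

(b) Let $U\subset W$ be open, let $f:I^n\times\kappa\to U$, and fix an open cover of $U$. Choose a 1-Lipschitz function $e:U\to(0,1]$ such that each ball $B_W(y,e(y))$ lies in a member of the cover. Put
$$P_j=\{2^{-j-2}\le ef\le2^{-j+2}\},\qquad P_j'=\{2^{-j-3}<ef<2^{-j+3}\}.$$

For $j=0,1,\dots$, change the current map only on $P_j'$, and by less than $t_j$. Arrange that the parts of $P_j$ in different cells have images at mutual distance at least some $s_j>0$. This is possible for every $t_j>0$, by (a), adaptedness and (E2).

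Choose the $t_j$ recursively so that $t_j<2^{-j-10}$ and $\sum_{l>j}t_l<s_j/3$. The changes are locally finite, and the resulting map $g$ satisfies $d(gx,fx)<e(fx)/8$.

If $2^{-j-1}<e(y)\le2^{-j}$, then $g^{-1}(B_W(y,e(y)/8))\subset P_j$. So a small ball about $y$ meets the image of at most one cell. ∎

By (a), the inclusion $Y\to W$ is $\varepsilon$-filling for every $\varepsilon$, and an $\varepsilon$-filling map on $W$ restricts to one on $Y$. Also, Z-sets of $Y$ have Z-set closures in $W$, and Z-sets of $W$ have Z-set traces on $Y$.

If $Y$ is admissible, the enlargement theorem [En, §4.1] gives a $G_\delta$-set $\widehat Y\supset Y$ of dimension $\le n$ in the completion. Thus $\widehat Y$ is completely metrizable, and every space between $Y$ and $\widehat Y$ is admissible.

**Lemma 3.3.** *Let $M$ be completely metrizable and admissible, and let $A$ be a Z-set. Every map into $M$ from a completely metrizable space $P$ of dimension $\le n$ and weight $\le\kappa$ can be approximated by Z-embeddings missing $A$.*

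*Proof.* The space $C(P,M)$ is Baire in the limitation topology [To, Lemma 1.1]. Give $P$ a complete metric. By Ostrand's theorem [Os], for each $m$ there are $2n+1$ discrete families of sets of diameter $\le1/m$, any $n+1$ of which cover $P$. Thus any two points of $P$ are covered by a common family.

For each of these families $\mathcal F$, require that $A$ and the sets $g(F)$, $F\in\mathcal F$, form a discrete family. This is an open condition on $g$. It is dense: compose $g$ on the different sets $\overline F$ with different maps from Lemma 3.1, and apply (E2).

For each $m$, also require that some self-map $\chi$ of $M$, $1/m$-close to the identity, satisfies $\overline{\chi(M)}\cap\overline{g(P)}=\emptyset$. This condition is open. It is dense because we may replace $g$ by $\chi_0g$ and take $\chi=\chi_1$.

Suppose $g$ satisfies all these conditions. Each point of $M$ then has neighbourhoods with preimages of arbitrarily small diameter. Since $P$ is complete, $g$ is a closed embedding. Its image is a Z-set missing $A$. ∎

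## 4. A telescope

Call a map $p:E\to Y$ of topological spaces **fine** if $p^{-1}(V)\to V$ is $n$-connected for every open $V\subset Y$. That is, it is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$. Compositions of fine maps are fine.

We use the gluing theorem [tD, 6.7.9]. Suppose a map carries an open cover $\{E_1,E_2\}$ into an open cover $\{Y_1,Y_2\}$. If its restrictions $E_j\to Y_j$ and $E_1\cap E_2\to Y_1\cap Y_2$ are $m$-connected, then so is the map.

A map is *$m$-soft* if it has the exact relative lifting property for closed pairs of metrizable spaces of dimension $\le m$. Its pullbacks are $m$-soft, hence $m$-connected.

Chigogidze and Valov [CV] constructed a completely metrizable $m$-dimensional $AE(m)$-space $P(m,\kappa)$ of weight $\kappa$ and an $m$-soft map $P(m,\kappa)\to\ell_2(\kappa)$. Maps into $P(m,\kappa)$ from complete spaces of dimension $\le m$ and weight $\le\kappa$ can be approximated by closed embeddings.

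By restriction, every metrizable $Y$ of weight $\le\kappa$ admits an $(n-1)$-soft map $\ell:L\to Y$ with $L$ metrizable and $\dim L\le n-1$. For $n=0$, take $L=\emptyset$.

**Lemma 4.1.** *Let $i:X\to Y$ and $r:Y\to X$ be maps of metric spaces with $ri=\mathrm{id}$. Let $\ell:L\to Y$ be $(n-1)$-soft, and let $h:L\times I\to Y$ be a homotopy from $\ell$ to $ir\ell$. Suppose that $d(ir,\mathrm{id})$ and the diameters of the tracks of $h$ are at most $\varepsilon\in(0,\infty]$. Then there are a space $E$ and fine maps $p:E\to Y$ and $G:E\times I\to X$ such that*
$$G(e,0)=rp(e),\qquad d(iG(e,t),p(e))\le6\varepsilon .$$

*Proof.* **Construction.** Let $\mathcal P\subset C(I,X)$ consist of the paths $\omega$ with $\operatorname{diam}i\omega(I)\le3\varepsilon$. Write $\underline x$ for the constant path at $x$. Put
$$Y^*=\{(y,\omega)\in Y\times\mathcal P:\omega(1)=ry\},\qquad L^*=\{(z,\omega)\in L\times\mathcal P:\omega(1)=r\ell z\}.$$
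Let $B$ be the double mapping cylinder $Y^*\cup(L^*\times[0,2])\cup\mathcal P$, with $(z,\omega,0)\sim(\ell z,\omega)$ and $(z,\omega,2)\sim\omega$. Let $q:B\to\mathcal P$ record the path.

Define $w:B\to Y^*\subset B$ on the two ends by
$$w(y,\omega)=(y,\underline{ry}),\qquad w(\omega)=(i\omega(1),\underline{\omega(1)}),$$
and on the cylinder by
$$w(z,\omega,s)=\begin{cases}\big(h(z,s),\ t\mapsto rh(z,st)\big),&s\le1,\\ \big(irh(z,2-s),\ t\mapsto rh(z,(2-s)t)\big),&s\ge1.\end{cases}$$
These formulas are compatible and take values in $Y^*$, because $ri=\mathrm{id}$ and the tracks of $irh$ have diameter $\le3\varepsilon$.

Let $p:B\to Y$ be the first coordinate of $w$, and put $\sigma(y)=(y,\underline{ry})$. Then, for $\zeta\in B$,
$$pw=p,\quad w^2=\sigma p,\quad q(w\zeta)(0)=q(\zeta)(1),\quad d\big(iq(\zeta)(t),p\zeta\big)\le6\varepsilon. \tag{1}$$

Let $E$ be the mapping telescope of $w$. Its points are $[\zeta,j,v]$, with $j\ge0$ an integer, $v\in I$, and $[\zeta,j,1]=[w\zeta,j+1,0]$. Let $\Phi_t$, $t\ge0$, be its forward flow at unit speed. Choose $\theta:I\to I$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. By (1), the maps
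$$p[\zeta,j,v]=p\zeta,\qquad b[\zeta,j,v]=q(\zeta)(\theta v)$$
are well defined, and $b\Phi_2=rp$.

**The map $p:E\to Y$ is fine.** The flow deforms $E$, over $Y$, into $\sigma(Y)\times[0,\infty)$. That set deforms over $Y$ onto a section of $p$.

**The map $b:E\to X$ is fine.** Fix an open set $V\subset X$ and a nonempty interval $J\subset I$. Put
$$\Omega=\{(\omega,v)\in\mathcal P\times J:\omega(\theta v)\in V\},\qquad \Omega_B(J)=(q\times\mathrm{id})^{-1}(\Omega).$$
The evaluation $\Omega\to V$ is a homotopy equivalence: shrink each $\omega$ along itself to $\omega(\theta v)$, and then contract $J$.

The space $\Omega_B(J)$ is a double mapping cylinder of $\Omega_Y\leftarrow\Omega_L\to\Omega$, where $\Omega_Y$ and $\Omega_L$ are the preimages of $\Omega$ in $Y^*\times J$ and $L^*\times J$. The left map is a pullback of $\ell$, so it is $(n-1)$-connected. By gluing, the inclusion $\Omega\to\Omega_B(J)$ is $(n-1)$-connected. Its left inverse $q\times\mathrm{id}$ is therefore $n$-connected. Hence
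$$\Omega_B(J)\to V\quad\text{is $n$-connected for every }J. \tag{2}$$

Let $E_j\subset b^{-1}(V)$ consist of the points $[\zeta,j,v]$ with $v<1$ and the points $[\zeta,j-1,v]$ with $v>\frac23$. These open sets cover $b^{-1}(V)$, and only consecutive ones meet. The set $E_j$ deformation retracts over $V$ onto $\Omega_B([0,1))$, and $E_j\cap E_{j+1}\cong\Omega_B((\frac23,1))$.

By (2) and gluing, each map $E_0\cup\dots\cup E_j\to V$ is $n$-connected. By compactness of spheres and discs, so is $b^{-1}(V)\to V$.

**The map $G$.** Put $G(e,t)=b\Phi_{2-2t}(e)$. The homotopy
$$(e,t)\mapsto\big(\Phi_{u(2-2t)}e,\ t+u(1-t)\big),\qquad u\in I,$$
preserves $G$ and retracts $E\times I$ onto $E\times\{1\}$, where $G=b$. So $G$ is fine. The two stated formulas follow from (1). ∎

## 5. Absorbing the telescope

**Lemma 5.1.** *Let $p:E\to Y$ and $G:E\times I\to X$ be fine maps to metric spaces of weight $\le\kappa$, and let $\delta>0$. There are a metric complex $K$, of dimension $\le n$ with at most $\kappa$ simplices, and a map $\phi:K\to E$ such that $p\phi$ and $G(\phi\times\mathrm{id})$ are $O(\delta)$-filling.*

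*Proof.* Give $E$ the continuous pseudometric
$$\varrho(e,e')=d(pe,pe')+\sup_t d(G(e,t),G(e',t)).$$
Fix bases of $X$ and $Y$ of size $\le\kappa$ that are closed under finite unions. Fix also countable dense subsets of the spaces $C(S^{k-1},I)$.

We construct complexes $\emptyset=K_0\subset K_1\subset\cdots$ and compatible maps $\phi_0:K_m\to E$ under which each simplex has $\varrho$-diameter $<\delta$. A *task* over $K_m$ consists of a simplicial map $\alpha$ into $K_m$ from a finite PL triangulation of $S^{k-1}$, $0\le k\le n$, together with one of two requests:

* extend $\phi_0\alpha$ to a disc in $p^{-1}(V)$, for a basic set $V\subset Y$;
* extend $(\phi_0\alpha,\tau)$ to a disc in $G^{-1}(V)$, for a basic set $V\subset X$ and a map $\tau$ in the chosen dense set.

Using one triangulation of each isomorphism type, there are at most $\kappa$ tasks.

For each solvable task, attach the simplicial mapping cylinder of $\alpha$, and extend $\phi_0$ through its retraction to $K_m$. Attach a disc to the free end and map it by the $E$-coordinate of a solution. We may take the solution stationary on a boundary collar. The disc can then be triangulated with $\varrho$-small simplices without subdividing its boundary. This defines $K_{m+1}$.

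Let $K=\bigcup K_m$, with the metric topology. Replace the barycentric coordinates $x_v$ by $\max(0,x_v-\frac1{2n+2})$ and normalize. This defines a map $\psi$ that preserves every simplex and is continuous from the metric to the weak topology. Put $\phi=\phi_0\psi$.

Take a sphere in $K$ or $K\times I$ whose image bounds a disc $\beta$. Homotope it to the sphere of a task, using simplicial approximation and the density of the maps $\tau$. Its image moves by $O(\delta)$, and so does the image when $\phi$ is homotoped to $\phi_0$.

The new image is therefore null-homotopic in a basic set $V$ lying within $O(\delta)$ of $\beta(\mathbb D^k)$. By fineness, the corresponding task is solvable. The cylinder and disc attached for it give the required filling. ∎

Take $E=X=Y$, $p=\mathrm{id}$, and let $G$ be the projection. This shows that every metric space of weight $\le\kappa$ receives a $\delta$-filling map from such a complex. Recall that these complexes are completely metrizable ANRs of dimension $\le n$ and weight $\le\kappa$.

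**Lemma 5.2.** *Let $p,G$ be as in Lemma 5.1, with $Y$ admissible and $G(\cdot,0)=rp$ for a map $r:Y\to X$. Let $A\subset Y$ be a Z-set and $\eta>0$. There are maps $\xi:Y\to E$ and $\lambda:Y\to I$ such that*
$$\lambda|A=0,\qquad d_Y(p\xi,\mathrm{id})<\eta,\qquad d_X(rp\xi,r)<\eta,$$
*and $G(\xi,\lambda):Y\to X$ is $\eta$-filling.*

*Proof.* We embed the complex $K$ as a Z-set and use the logarithm of the distance from it as the interval coordinate.

**Step 1: the complex.** Choose an adapted metric $d\ge\min(1,d_Y+r^*d_X)$ and form $\widehat Y$. Take $\delta$ small compared with $\eta$, and apply Lemma 5.1 using $d$.

By Lemma 3.3, there is a Z-embedding $K\to\widehat Y$ that is $\delta$-close to $p\phi$ and misses $\overline A$. Identify $K$ with its image. The inclusion is $O(\delta)$-filling. So Lemma 2.2 gives a retraction $\rho:\widehat Y\to K$ with $d(\rho,\mathrm{id})=O(\delta)$.

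Choose a continuous $c:K\to(0,1]$ such that $G(\phi x,\cdot)$ varies by less than $\delta$ on intervals of length $c(x)$. Define a continuous map
$$H:K\times[0,\infty]\to X,\qquad H(x,u)=G\big(\phi x,\min(1,c(x)u)\big).$$
Its restriction to $K\times[0,\infty)$ is $O(\delta)$-filling. Indeed, this space deforms, preserving $H$, onto $\{u\le1/c(x)\}\cong K\times I$. Moreover,
$$d_X(H(x,u),H(x,u'))\le(|u-u'|+1)\delta, \tag{3}$$
$$d(x,x')=O(\delta)\ \Longrightarrow\ d_X(H(x,0),H(x',0))=O(\delta). \tag{4}$$
The second statement holds because $H(x,0)=rp\phi(x)$.

**Step 2: the depth function.** By Lemmas 2.1 and 3.1, there is a tame metric $d_1\ge d$ on $\widehat Y$ with the following properties.

* $d_1(\overline A,K)\ge1$.
* $d_1(y,y')\ge\min\big(1,\sup_u d_X(H(\rho y,u),H(\rho y',u))\big)$.
* $d_1(y,\rho y)\le16\,d_1(y,K)$ whenever $d_1(y,K)<1/16$.
* For $0<t\le1$, some self-map $t$-close to the identity has image at distance $\ge t/16$ from $K$.

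The first two come from dominating continuous pseudometrics. The third uses the relation "if $V\in\mathcal V$ meets $K$, then $V\cup\rho V$ lies in a member of $\mathcal U$". The fourth uses the relation "some self-map is $\mathcal U$-close to the identity, and no member of $\mathcal V$ meets both its image and $K$".

Put $d_2=d+\min(\delta,d_1)$ and $s(y)=d_2(y,K)$. The metric $d_2$ is tame: use tameness of $d_1$ at scales below $\delta$, and tameness of $d$ at larger scales. Considering separately the cases $d_1(y,K)<\delta$ and $d_1(y,K)\ge\delta$ gives
$$d_2(y,\rho y)=O(s(y)),\qquad s(y)=O(\delta). \tag{5}$$
For $0<t\le\delta$, there is a self-map that moves points by at most $2t$ in $d_2$ and has image in $\{s\ge t/16\}$. Call it the *push at scale $t$*.

Let $\mu=\max(0,\log(\delta/s)):\widehat Y\to[0,\infty]$. Then $s\asymp\delta e^{-\mu}$ and $\mu|A=0$. Define
$$\xi=\phi\rho,\qquad\lambda=\min(1,(c\circ\rho)\mu),\qquad g=G(\xi,\lambda)=H(\rho,\mu).$$
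We have $d(p\xi,\mathrm{id})=O(\delta)$. By Lemma 3.2, it remains to prove that $g$ is $O(\delta)$-filling on $\widehat Y$.

**Step 3: filling at a prescribed depth.** For $x\in K$, $0<t\le\delta$ and $\Lambda\ge1$, let
$$R(x,t,\Lambda)=\{y:d_2(y,x)\le\Lambda t,\ s(y)\ge t/\Lambda\}.$$
If $\Lambda=O(1)$, then every map $S^{k-1}\to R(x,t,\Lambda)$, $0\le k\le n$, extends to a disc in $R(x,t,O(1))$.

To see this, fill the sphere by tameness; if $k=0$, take the point $x$. Apply the push at scale $t/C$, and join the original sphere to its pushed image by a short homotopy. For sufficiently large $C=O(1)$, that homotopy stays in $\{s\ge t/(2\Lambda)\}$.

**Step 4: the filling property.** Let $\alpha:S^{k-1}\to\widehat Y$, and let $\beta$ extend $g\alpha$. After a homotopy that changes $g\alpha$ by less than $\delta$, we may assume that $\alpha$ misses $K$. By Step 1, $(\rho\alpha,\mu\alpha)$ extends to a map
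$$(\gamma,\tau):\mathbb D^k\to K\times[0,\infty)$$
whose $H$-image lies within $O(\delta)$ of $\beta(\mathbb D^k)$.

Put $t(z)=\delta e^{-\tau(z)}$. By (5), $\alpha(z)\in R(\gamma z,t(z),O(1))$ on the boundary. Triangulate the disc so finely that on each simplex $\tau$ varies by less than $1$, and $\gamma$ varies by less than $\min t$ in $d_2$. Applying Step 3 over successive skeleta gives an extension $\bar\alpha$ of $\alpha$ with
$$\bar\alpha(z)\in R(\gamma z,t(z),O(1))\qquad(z\in\mathbb D^k).$$
In particular, $|\mu\bar\alpha-\tau|=O(1)$. Fix $z$ and consider two cases.

If $d_2(\bar\alpha z,\gamma z)<\delta$, then $d_1(\bar\alpha z,\gamma z)<\delta$. So $H(\rho\bar\alpha z,\cdot)$ is uniformly $\delta$-close to $H(\gamma z,\cdot)$. By (3), $g\bar\alpha(z)$ is within $O(\delta)$ of $H(\gamma z,\tau z)$.

Otherwise $\delta=O(t(z))$, so both $\tau(z)$ and $\mu\bar\alpha(z)$ are $O(1)$. Since $d(\rho\bar\alpha z,\gamma z)=O(\delta)$, the same conclusion follows from (3) and (4).

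Thus $g\bar\alpha(\mathbb D^k)$ lies within $O(\delta)$ of $\beta(\mathbb D^k)$. ∎

## 6. Proof of Theorem A

**Proposition 6.1.** *Let $X$ be a metric $LC^{n-1}$ space of weight $\le\kappa$, and let $Y$ be admissible with an adapted metric $d$. Let $f:X\to Y$, let $A\subset Y$ be a Z-set, and let $a:A\to X$ satisfy $fa=\mathrm{id}_A$. Let $\eta>0$ be arbitrary.*

*(i) If $f$ is $\varepsilon$-filling, then $a$ extends to an $\eta$-filling map $g:Y\to X$ with $d(fg,\mathrm{id})=O(\varepsilon)$.*

*(ii) If $f$ is a weak $n$-equivalence, then $a$ extends to an $\eta$-filling map $g:Y\to X$ with $fg$ $n$-homotopic to the identity.*

*Proof.* By Lemma 2.1, we may assume that $d_X$ is tame and dominates $\min(1,f^*d)$. Choose $\delta$ small compared with $\eta$, and with $\delta\le\varepsilon$ in case (i).

Take a $\delta$-filling map $u:K\to X$ from a metric complex as in Lemma 5.1. Give $K$ a metric dominating $u^*d_X$. Lemma 2.2 gives $a':A\to K$ with $d_X(ua',a)=O(\delta)$.

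Choose a closed embedding $i:K\to\widehat Y$ that is $\delta$-close to $fu$ and misses $\overline A$. The space $W=Y\cup i(K)$ is admissible and tame, and $A$ is a Z-set in it. The map $i:K\to W$ is $O(\varepsilon)$-filling in case (i), and a weak $n$-equivalence in case (ii).

Apply Lemma 2.2 with $(P,Q)=(W,A\cup i(K))$ and $\beta=\mathrm{id}$. We obtain $r:W\to K$ with
$$ri=\mathrm{id},\qquad r|A=a'.$$
Let $\ell:L\to W$ be $(n-1)$-soft, with $\dim L\le n-1$.

In case (i), we have $d(ir,\mathrm{id})=O(\varepsilon)$. So $\ell$ is homotopic to $ir\ell$ with tracks of diameter $O(\varepsilon)$.

In case (ii), $r$ is a left inverse of a weak $n$-equivalence, so it is $n$-connected. It is therefore injective on homotopy classes of maps from complexes of dimension $<n$. By (E1) and (E2), every map into $W$ from a metrizable space of dimension $<n$ factors up to homotopy through such a complex. Since $r(ir)=r$, the map $ir$ is $n$-homotopic to the identity. In particular, $\ell\simeq ir\ell$.

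Apply Lemma 4.1, with bound $O(\varepsilon)$ in case (i) and $\infty$ in case (ii). Then apply Lemma 5.2 with accuracy $\delta$. We obtain a $\delta$-filling map $g_0=G(\xi,\lambda):W\to K$.

The map $ug_0|Y$ is $O(\delta)$-filling, and on $A$ it is $O(\delta)$-close to $a$. By (E2), it is $O(\delta)$-close to an extension $g$ of $a$. This map $g$ is $\eta$-filling, and $d(fg,ig_0|Y)=O(\delta)$.

In case (i), the estimates $d(ig_0,p\xi)=O(\varepsilon)$ and $d(p\xi,\mathrm{id})<\delta$ finish the proof.

In case (ii), $ig_0\simeq irp\xi$, which is $n$-homotopic to $\mathrm{id}_W$. So $fg$ is $n$-homotopic in $W$ to the inclusion of $Y$. Lemma 2.2, applied to that inclusion, replaces the homotopies by homotopies in $Y$ with the same ends. ∎

**Proof of Theorem A(b).** Put $X_j=X$ for even $j$ and $X_j=Y$ for odd $j$. Choose a bounded metric $d_0$ on $X$, and a bounded adapted metric $d_1$ on $Y$ whose unit balls refine $\mathcal U$. In the complete case, choose both complete.

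Let $\varepsilon$ be small, put $\varepsilon_j=2^{-j}\varepsilon$, and let $\mathcal V$ consist of the open sets of $d_1$-diameter $<\varepsilon$.

Starting with $f_0=f$ and $A_0=A$, we construct maps $f_j:X_j\to X_{j+1}$, Z-sets $A_j\subset X_j$, and bounded adapted metrics $d_{j+1}$ on $X_{j+1}$ such that:

1. $f_j$ is $\varepsilon_j$-filling for $d_{j+1}$, and $f_j|A_j$ is a Z-embedding;
2. $d_{j+2}\ge d_j+f_j^*d_{j+1}$;
3. $d_{j+1}(f_jf_{j+1},\mathrm{id})=O(\varepsilon_j)$;
4. $A_{j+1}\supset f_j(A_j)$, and $f_{j+1}f_j=\mathrm{id}$ on $A_j$.

Given $f_j$, choose $d_{j+2}$ satisfying condition 2. Then apply Proposition 6.1(i) with $a=(f_j|A_j)^{-1}$ and with $\eta$ much smaller than $\varepsilon_{j+1}$. In the complete case this gives $f_{j+1}$, and we put $A_{j+1}=f_j(A_j)$.

In the absorbing case, write $Y=Z_1\cup Z_3\cup\cdots$ and $X=Z_2\cup Z_4\cup\cdots$, where the $Z_j$ are Z-sets in $\mathcal K$. Put $A_{j+1}=f_j(A_j)\cup Z_{j+1}\in\mathcal K$. By strong universality and (E2), an arbitrarily small change of the new map, rel $f_j(A_j)$, makes it a Z-embedding on $A_{j+1}$. Conditions 1–4 then hold.

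Comparing both $f_{j+2}$ and $f_j$ with $f_jf_{j+1}f_{j+2}$ gives
$$d_{j+1}(f_{j+2},f_j)\le d_{j+1}(\mathrm{id},f_jf_{j+1})+d_{j+2}(f_{j+1}f_{j+2},\mathrm{id})=O(\varepsilon_j).$$
So the even maps and the odd maps form uniformly Cauchy sequences. In the complete case they converge by completeness. In the absorbing case they are eventually constant at each point, because $A_{j+2}\supset A_j$ and $f_{j+2}|A_j=f_j|A_j$.

Call the continuous limits $F:X\to Y$ and $F':Y\to X$. For every even $j$,
$$d_1(FF',\mathrm{id})\le d_{j+1}(F,f_j)+d_{j+2}(F',f_{j+1})+d_{j+1}(f_jf_{j+1},\mathrm{id})=O(\varepsilon_j).$$
Hence $FF'=\mathrm{id}$, and likewise $F'F=\mathrm{id}$. Finally, $F|A=f|A$ and $d_1(F,f)=O(\varepsilon)<1$. ∎

**Proof of Theorem A(a).** Give $X$ and $Y$ adapted metrics. Apply Proposition 6.1(ii) with $a=(f|A)^{-1}$ and small $\eta$, obtaining $g$. The construction just given turns $g$ into a homeomorphism $g':Y\to X$ that is $O(\eta)$-close to $g$ and agrees with it on $f(A)$.

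Close maps are $n$-homotopic, so $fg'$ is $n$-homotopic to the identity. Hence $(g')^{-1}$ is the required homeomorphism. ∎

## 7. Consequences

**Proof of Corollary B.** (1) The manifolds of [BN] are the complete $n$-dimensional $ANE(n)$-spaces of weight $\kappa$ into which maps of complete spaces of dimension $\le n$ and weight $\le\kappa$ can be approximated by closed embeddings. Applying this property to $I^n\times\kappa$ shows that they are admissible. Now use Theorem A(a).

(2) The space $P(n,\kappa)$ of §4 is an admissible $AE(n)$-space, and uniqueness follows from Theorem A(a). Its nonempty open subsets are admissible by Lemma 3.2.

Conversely, let $X$ be completely metrizable and admissible. Lemmas 5.1 and 2.2 give a weak $n$-equivalence $K\to X$ from a metric complex. The product $K\times\ell_2(\kappa)$ is homeomorphic to an open set $U\subset\ell_2(\kappa)$, by the factor and open embedding theorems for Hilbert manifolds [Sa]. The preimage of $U$ in $P(n,\kappa)$ maps $n$-softly onto $U$, and hence maps to $X$ by a weak $n$-equivalence. By Theorem A(a), it is homeomorphic to $X$.

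(3) By (E2), the given homeomorphism extends to a self-map close to the identity. Such a map is filling at a correspondingly small scale, so Theorem A(b) applies. ∎

**Proof of Proposition C.** By Lemma 3.3 and Corollary B(3), every completely metrizable admissible space is strongly $\mathcal K$-universal. Let $M$ be such a space, with an adapted metric $d$.

Choose Z-embeddings $e_m:M\to M$ that are $2^{-m}$-close to the identity, with $e_{m+1}$ fixing $M_m=e_m(M)$ pointwise. Then $M_m\cong M$ is a Z-set in every later $M_l$. Put $S=\bigcup M_m$.

A small sphere in some $M_m$ can be filled in $M$, and the filling can be moved into a later $M_l$ by $e_l$. The proof of Lemma 3.2(a) needs only such fillings, so $d$ is tame on $S$. Composing separated self-maps of $M$ with $e_l$, for large $l$, shows that $d$ is adapted on $S$.

By Lemma 3.2, every space between $S$ and $M$ is admissible and has the sets $M_m$ as Z-sets. Also, $S\to M$ is a weak $n$-equivalence. It remains to prove that $S$ is strongly $\mathcal K$-universal.

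Let $C\in\mathcal K$, and let $f:C\to S$ be a Z-embedding on a closed set $D$. Fix an open cover of $S$. Since $f(D)$ is completely metrizable, there is a $G_\delta$-set $W\supset S$ of $M$ over which the cover extends and in which $f(D)$ is closed. By strong universality of $W$, we may assume that $f$ is the inclusion of a Z-set $C\subset W$, with $D\subset S$.

Choose a 1-Lipschitz function $e:C\to[0,\frac12]$ that vanishes exactly on $D$ and is small relative to the cover. Put
$$C_j=\{e\ge2^{-j}\},\qquad F_j=\{e\le2^{-j-1}\}.$$
Starting with the inclusion $g_0$, we construct Z-embeddings $g_j:C\to W$ such that:

* $g_j(C_j)$ lies in some $M_m$;
* $g_j=g_{j-1}$ on $C_{j-1}\cup F_j$;
* $d(g_j,g_{j-1})<2^{-j-4}$.

To obtain $g_j$, take $m$ large and approximate $e_mg_{j-1}|C_j$, rel $C_{j-1}$, by a closed embedding into $M_m$. Each $x\in C_j$ has then moved by less than $e(x)/4$ in total, so the image misses $F_j$. Combine this embedding with the inclusion of $F_j$, and extend using (E2) and strong universality of $W$.

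The limit $g:C\to S$ is continuous, injective, fixes $D$, and satisfies $d(gx,x)\le e(x)/4$. Suppose $g(x_k)$ converges in $W$. Then a subsequence of $(x_k)$ either lies in one $C_j$ or has $e(x_k)\to0$, and in both cases it converges. Thus $g$ is a closed embedding into $W$.

Its image lies in the union of the Z-sets $M_m$. By Baire's theorem in $C(I^n,W)$, it is a Z-set in $W$, and hence in $S$. ∎

## References

* [Ag] S. M. Ageev, *Axiomatic method of partitions in the theory of Nöbeling spaces I–III*, Mat. Sb. 198 (2007), nos. 3, 5, 7.
* [Ba] T. Banakh, *Characterization of spaces admitting a homotopy dense embedding into a Hilbert manifold*, Topology Appl. 86 (1998), 123–131.
* [BN] G. C. Bell and A. Nagórko, *A construction of Nöbeling manifolds of arbitrary weight*, arXiv:1712.03179.
* [BM] M. Bestvina and J. Mogilski, *Characterizing certain incomplete infinite-dimensional absolute retracts*, Michigan Math. J. 33 (1986), 291–313.
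* [BFM] J. Bryant, S. Ferry and W. Mio, *$UV^k$-mappings on homology manifolds*, Algebr. Geom. Topol. 13 (2013).
* [CN] A. Chigogidze and A. Nagórko, *Near-homeomorphisms of Nöbeling manifolds*, arXiv:0706.2773.
* [CV] A. Chigogidze and V. Valov, *Universal maps and surjective characterizations of completely metrizable $LC^n$-spaces*, Proc. Amer. Math. Soc. 109 (1990), 1125–1133; *Universal metric spaces and extension dimension*, Topology Appl. 113 (2001), arXiv:math/9908081, Theorem 1 with $K=S^m$.
* [CZ] A. Chigogidze and M. M. Zarichnyi, *Characterizing the topology of pseudo-boundaries of Euclidean spaces*, arXiv:math/9911128.
* [tD] T. tom Dieck, *Algebraic Topology*, EMS, 2008.
* [Du] J. Dugundji, *Absolute neighborhood retracts and local connectedness in arbitrary metric spaces*, Compositio Math. 13 (1958), 229–246.
* [En] R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.
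* [Hu] S.-T. Hu, *Theory of Retracts*, Wayne State University Press, 1965.
* [Ke] J. L. Kelley, *General Topology*, Van Nostrand, 1955.
* [Le] M. Levin, *Characterizing Nöbeling spaces*, arXiv:math/0602361; *A Z-set unknotting theorem for Nöbeling spaces*, Fund. Math. 202 (2009), 1–41.
* [Na] A. Nagórko, *Characterization and topological rigidity of Nöbeling manifolds*, Mem. Amer. Math. Soc. 223 (2013), no. 1048.
* [Os] P. A. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965), 619–622.
* [Sa] K. Sakai, *Topology of Infinite-Dimensional Manifolds*, Springer, 2020.
* [To] H. Toruńczyk, *Characterizing Hilbert space topology*, Fund. Math. 111 (1981), 247–262.
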